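# Rare states and the breakdown of Dirac superuniversality in dirty topological systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition between topologically distinct gapped states in three dimensions has been argued to remain governed by massless Dirac fermions at weak disorder, in all five topological symmetry classes. We test this superuniversality with exact inequalities for lattice models with Gaussian disorder. For generic disorder of any strength, in all ten Altland–Zirnbauer classes and every dimension, the number of states per site with energy in $[-E,E]$ is at least $cE^{\max(k,2)}$, where $k$ is the codimension of a zero mode. This excludes the Dirac law $E^3$ in classes AII, AIII, DIII and CI. In the last three classes we also prove that the quasiparticle residue vanishes whenever the zero-energy density of states does. In weakly disordered gapped phases with $k\ge2$, the exponent $k$ is exact up to an exponentially small correction, so the subgap spectrum is a power law and not a Lifshitz tail. For the standard on-site model of class DIII, Dirac scaling fails at every nonzero disorder strength.

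## I. Introduction

Continuous phase transitions are normally sorted by dimension and symmetry. A fixed point shared by several symmetry classes is called superuniversal. The massless Dirac fermion is such a fixed point for clean topological transitions in three dimensions, in each of the Altland–Zirnbauer (AZ) classes AII, AIII, DIII, CI and CII [1].

Goswami and Chakravarty [2] argued that this superuniversality survives weak disorder. Let $N(E)$ be the mean number of states per site with energy in $[-E,E]$. On their critical line $N(E)\propto E^3$, and the averaged propagator has a Dirac pole with nonzero residue. On either side of it, for particle-hole symmetric disorder, they estimated a Lifshitz tail $\ln\rho(E)\sim-|E|^{-3}$. They also remarked that no analogue of Wegner's lower bound on the density of states [3,4] was known for the particle-hole symmetric classes.

Later work has clarified the Wigner–Dyson case. Rare regions fill a Weyl node [5], and its density of states has recently been shown to be nonzero at every disorder strength [6]. Numerical studies find that rare regions destroy the direct transition in class AII [7] and the semimetal in class D [8]; see Ref. [9] for a review. For class DIII, by contrast, renormalization group and numerical results support a Dirac critical line [10].

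The exponent $\rho\sim|E|^{k-1}$ is familiar from random matrices [1], where it follows from counting the parameters needed to create a zero mode [11]. Physical arguments give the same law deep in the localized phases of classes C and CI [12]. These arguments concern a finite system or a single localization volume, so they do not apply at a critical point. We know of no earlier general bound that does.

We prove three results, stated precisely as Theorems 1–3 below. The disorder strength is $\lambda$, and $k$ is listed in Table I.

1. For generic weak disorder, in every phase and at every transition,
$$N(E)\ge e^{-C/\lambda^2}E^{\kappa},\qquad \kappa=\max(k,2).$$
2. In classes AIII, DIII and CI, a vanishing zero-energy density of states forces the quasiparticle residue to vanish at all momenta.
3. In gapped phases with $k\ge2$ and small $\lambda$,
$$N(E)\le CE^{k-\zeta},\qquad \zeta=e^{-c/\lambda^2}.$$

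The first two results do not require knowledge of the renormalized critical mass.

Section II defines the models. Sections III, IV and V prove the three results, and Sec. VI draws the consequences for scaling. Section VII lists what remains open. Two technical steps are given in Appendices A and B.

## II. Lattice models and symmetry allowed disorder

We consider
$$H=H_0+\lambda\sum_{x\in\mathbb Z^d}V_x \tag{1}$$
on $\ell^2(\mathbb Z^d;\mathbb C^n)$. Here $H_0$ is translation invariant with hopping range $r$, and the AZ symmetries act within each site. Let $\mathfrak h$ denote the self-adjoint operators with these symmetries. If $H\in\mathfrak h$ and $f$ is real and odd, then $f(H)\in\mathfrak h$.

The $V_x$ are independent translates of a centered Gaussian operator $V_0$. Its covariance is nondegenerate on one of the following spaces $\mathfrak v\subset\mathfrak h$.

* **Site disorder:** $\mathfrak v$ consists of the operators of $\mathfrak h$ supported on the site $0$.
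* **Bond disorder:** $\mathfrak v$ is spanned by the operators of $\mathfrak h$ supported on pairs $\{0,y\}$ with $|y|\le r$.

Bond disorder is the generic case, in which hopping and pairing amplitudes also fluctuate, however weakly.

With $\chi_x$ the projector onto site $x$ and $\mathbb E$ the disorder average,
$$N(E)=\mathbb E\,\mathrm{Tr}\,\chi_0\mathbf 1(|H|\le E).$$
The bound $\mathbb E\|H^j\chi_0\|^2\le C^jj!$ shows that finitely supported vectors are almost surely analytic, so $H$ is essentially self-adjoint on them. Positive constants $c,C$ may change from line to line.

### A. Class DIII superfluid

Our main example is the lattice version of the $^3$He-B model of Ref. [2]:
$$H_0(p)=\sum_{j=1}^3\sin p_j\,\Gamma_j+\Big[m+\sum_{j=1}^3(1-\cos p_j)\Big]\Gamma_4,\qquad
V_x=V_4(x)\,\Gamma_4+V_{45}(x)\,i\Gamma_4\Gamma_5 . \tag{2}$$
The $\Gamma_j$ are five anticommuting $4\times4$ matrices. The random mass $V_4$ and the random axial potential $V_{45}$ both have nonzero variance, so this is site disorder. The clean system is trivial for $m>0$ and topological for $-2<m<0$.

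### B. Elementary cells

A *cell* is a finite-rank projector $\Pi$ that commutes with the symmetries and for which $\Pi\mathfrak h\Pi$ has a basis $\gamma_1,\dots,\gamma_k$ obeying
$$\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}\Pi .$$
For $w\in\mathbb R^k$, the operator $w\cdot\gamma$ therefore multiplies the norm of every vector in the cell by $|w|$.

Table I lists the cells. In a chiral class, $a_i$ and $b_i$ are basis vectors of opposite chirality, and $q_{ji}=\langle b_j|H|a_i\rangle$.

| Class | Topological in $d=3$ | States spanning a cell | $k$ |
|---|---|---|---|
| A, AI | no | one vector, real in AI | 1 |
| AII | yes | a Kramers pair | 1 |
| D | no | two real orbitals | 1 |
| BDI ($q$ real) | no | $a_i,b_j$ | 1 |
| AIII ($q$ complex) | yes | $a_i,b_j$ | 2 |
| DIII ($q^T=-q$) | yes | $a_i,a_j,b_i,b_j$ with $i\ne j$ | 2 |
| CI ($q^T=q$) | yes | $a_i+ta_j,\ b_i+tb_j$ with $i\ne j$, $t\in\{0,\pm1,2\}$, or $a_i,b_i$ | 2 |
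| C | no | a vector and its particle-hole partner | 3 |
| CII ($q$ quaternionic) | yes | the four states joined by one entry of $q$ | 4 |

*Table I. Elementary cells of the ten AZ classes.*

The spaces $\Pi\mathfrak h\Pi$ contained in $\mathfrak v$ span $\mathfrak v$. In classes A, AI, AII and C this follows from the spectral theorem. In the other classes it can be read off the matrix elements.

We fix a finite spanning list of cells $\Pi_j$. In the chiral classes we take all cells of Table I supported on the allowed sites or pairs. In model (2) the whole site is a single cell.

### C. Cost of a local fluctuation

Adding $w\cdot\gamma$ to $H$ amounts to shifting $V_0$ by $w\cdot\gamma/\lambda$. If $\|V_0\|\le M$ and $|w|\le K$, this lowers the Gaussian density by at most a factor $e^{-C(M+K/\lambda)^2}$. Averaging over $w$ gives, for any function $F\ge0$,
$$\mathbb E F(H)\ge cK^{-k}e^{-C(M+K/\lambda)^2}\;\mathbb E\Big[\mathbf 1(\|V_0\|\le M)\int_{|w|\le K}F(H+w\cdot\gamma)\,d^kw\Big]. \tag{3}$$

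## III. Nonperturbative lower bound on the number of states

Define
$$I=\int\frac{dN(E)}{E},\qquad G_{\rm loc}=\int\frac{d^dp}{(2\pi)^d}\,H_0(p)^{-1}.$$
An atom of $N$ at zero counts as $I=\infty$. Both the Dirac law in $d\geq 2$ and a Lifshitz tail give $I<\infty$.

**Theorem 1.** *Let $\kappa=\max(k,2)$ and $\lambda>0$.*

*(a) For bond disorder, $N(E)\ge cE^\kappa$ for $0<E\le1$. For $\lambda\le1$ one may take $c=e^{-C/\lambda^2}$, where $C$ depends on $H_0$ only through an upper bound on its norm and its range.*

*(b) For site disorder, suppose that $G_{\rm loc}$ converges absolutely and is nonzero. Then either $I=\infty$, or $N(E)\ge cE^\kappa$ for all small $E$.*

Model (2) satisfies the hypothesis of (b) for all $m\ge-1$ (Appendix A). This range covers both sides of the transition.

### A. A single resonant cell

In an infinite gapless system, a resonance can spread its weight over an arbitrarily large region. The following deterministic lemma shows that this loss is compensated by a wider resonance.

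Fix $E>0$ and a cell $\Pi$, and put
$$P=\mathbf 1(|H|\le2E),\qquad R=(1-P)H^{-1}.$$
Since $R\in\mathfrak h$, we can write $\Pi R\Pi=g\cdot\gamma$. Let $H_w=H+w\cdot\gamma$ and $P_w=\mathbf 1(|H_w|\le E)$.

**Lemma.** *If $g\ne0$ and $\|P\Pi\|\le E|g|/4$, then*
$$\int_{|w|\le2/|g|}\mathrm{Tr}(\Pi P_w)\,d^kw\ \ge\ \begin{cases}c_kE^k,&k\ge2,\\ c_1|g|E^2,&k=1.\end{cases}$$

*Proof.* Let $a=\|R\Pi\|$, so that $|g|\le a\le1/(2E)$. Choose a unit vector $v$ in the cell with $\|Rv\|=a$, and set $\psi_j=R^jv$.

The resonance lies at $w_0=-g/|g|^2$. Since $(w_0\cdot\gamma)(g\cdot\gamma)=-\Pi$,
$$H_w\psi_1=\big[(w-w_0)\cdot\gamma\big](g\cdot\gamma)v-Pv .$$
Consider the ball
$$|w-w_0|\le\frac{Ea}{4|g|}. \tag{4}$$
On it, $|w|\le2/|g|$ and $\|H_w\psi_1\|\le Ea/2$. Hence $\|(1-P_w)\psi_1\|\le a/2$, and therefore $\|P_w\psi_1\|\ge a/2$.

We next show that $P_w$ has weight on the cell, by a Davis–Kahan type argument [13]. The identity $\psi_j=(H_w-w\cdot\gamma)\psi_{j+1}$ gives
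$$\|P_w\psi_j\|\le E\|P_w\psi_{j+1}\|+|w|\,\|P_w\Pi\|\,\|\Pi\psi_{j+1}\| .$$
Moreover $\|\Pi\psi_{j+1}\|=\|\Pi R\,R^{j-1}R\Pi v\|\le a^2(2E)^{1-j}$, and $E^j\|\psi_{j+1}\|\le a2^{-j}\to0$. Iteration yields
$$\frac a2\le\|P_w\psi_1\|\le2|w|a^2\|P_w\Pi\| .$$
Thus $\mathrm{Tr}(\Pi P_w)\ge\|P_w\Pi\|^2\ge|g|^2/(64a^2)$ throughout the ball (4).

Multiplying by the volume of the ball gives the lower bound $cE^k(a/|g|)^{k-2}$. For $k\ge2$ we use $a\ge|g|$. For $k=1$ we use $1/a\ge2E$. ∎

### B. Bond disorder

We need a cell whose $g$ is not small. The operator $X=\frac12(\chi_0H+H\chi_0)$ lies in $\mathfrak v$. It can therefore be expanded in the listed cells as $X=\sum_jx_j\cdot\gamma^{(j)}$, with $\sum_j|x_j|\le C\|X\|$. The identity $HR=1-P$ gives the sum rule
$$n-\mathrm{Tr}\,\chi_0P=\mathrm{Tr}(XR)=\sum_j(\mathrm{rank}\,\Pi_j)\;x_j\cdot g_j . \tag{5}$$

Let $E\le1$, and let $\delta$ be a small multiple of $(1+\lambda)^{-2}$. If $N(2E)\ge\delta E^2$, the desired bound already holds at energy $2E$.

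Otherwise, Markov's inequality and the Gaussian tails show that, with probability at least $1/2$,
$$\sum_{|y|\le r}\mathrm{Tr}\,\chi_yP\le C\delta E^2,\qquad\|X\|\le C(1+\lambda),\qquad\|V_0\|\le C. \tag{6}$$
On this event, Eq. (5) gives a cell with $|g_j|\ge g_0:=c/(1+\lambda)$. By the choice of $\delta$, this cell also satisfies $\|P\Pi_j\|\le Eg_0/4$, so the Lemma applies to it.

Now use Eq. (3) with $K=2/g_0$ and $F_j=\mathrm{Tr}\,\Pi_j\mathbf 1(|H|\le E)$, and sum over $j$. Since $\mathbb EF_j\le2N(E)$, we obtain $N(E)\ge cE^\kappa$, with $c\ge e^{-C/\lambda^2}$ when $\lambda\le1$.

In both cases $N(2E)\ge cE^\kappa$, which proves (a).

### C. Site disorder

The sum rule is unavailable here, because $X$ contains hopping terms. Suppose that $I<\infty$. Appendix A shows that $\chi_0R\chi_0$ converges in mean, as $E\to0$, to an operator that is almost surely nonzero.

Since the cells span $\mathfrak v$, there is then a $g_0>0$ such that $\max_j|g_j|\ge g_0$ with probability at least $3/4$, for all small $E$. Intersect this event with (6) and choose $\delta$ small compared with $g_0^2$. The rest of the argument of Sec. III B is unchanged, and (b) follows. ∎

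## IV. Fate of the quasiparticle pole

The states found above might be a background that coexists with an intact Dirac pole. We show that this does not happen when $k=2$.

For $0<\omega\le1$ write
$$G=(H-i\omega)^{-1}=R+iB,\qquad R=\frac{H}{H^2+\omega^2}\in\mathfrak h,\qquad B=\frac{\omega}{H^2+\omega^2},$$
and let $\bar G=\mathbb EG$. Define
$$\varepsilon(\omega)=\mathbb E\,\mathrm{Tr}\,\chi_0B,\qquad Z(\omega)=\sup_{f\ne0}\frac{\|\bar Gf\|^2}{\mathbb E\|Gf\|^2}\le1,$$
where $f$ is nonrandom. The quantity $\varepsilon/\pi$ is the zero-energy density of states broadened by $\omega$.

The Ward identity $\omega\,\mathbb E\|Gf\|^2=\langle f,\mathrm{Im}\,\bar G\,f\rangle$ identifies $Z$ as the largest residue over all momenta. In particular, suppose that there is a Dirac pole,
$$\bar G(p,i\omega)=Z_0\,(v\,p\cdot\Gamma-i\omega)^{-1}+o(1/\omega)\quad\text{uniformly for }|p|\le\omega. \tag{7}$$
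Taking $f$ supported on these momenta gives $\liminf_{\omega\to0}Z(\omega)\ge Z_0$.

**Theorem 2.** *Fix $\lambda>0$.*

*(a) For bond disorder in classes AIII, DIII and CI, there are constants $C,\theta>0$ such that $Z(\omega)\le C[\ln(1/\varepsilon(\omega))]^{-\theta}$ whenever $\varepsilon(\omega)\le1/2$.*

*(b) For model (2) with $m\ge-1$, if $I<\infty$ then $Z(\omega)\to0$ as $\omega\to0$.*

Constants in this section may depend on $\lambda$. Since $Z\le1$, we may assume that $\varepsilon$ is small. We write $\psi=Gf$ and $\Pi_jR\Pi_j=g_j\cdot\gamma^{(j)}$.

### A. Choice of a cell

Fix $0<\delta<1/2$, and set $M^2=C\ln(1/\delta)$ and $g_+^2=C/\delta$. Let $\mathcal A$ be the event that
$$\|V_0\|\le M,\quad\|H\chi_0\|\le M,\quad\sum_{|y|\le r}\mathrm{Tr}\,\chi_yB\le\sqrt\varepsilon,\quad\max_j|g_j|\le g_+ .$$
We claim that $\mathbb P(\mathcal A^c)\le C(\delta+\sqrt\varepsilon)$. The first three conditions are handled by Gaussian tails and Markov's inequality.

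For the fourth, consider $\mathcal G=\Pi G\Pi$ as an operator on a cell. If $|g|>g_+$ and $\|\Pi B\Pi\|\le1$, then $\|\mathcal G^{-1}\|\le2/g_+$. Adding $w\cdot\gamma$ to $H$ adds exactly $w\cdot\gamma$ to $\mathcal G^{-1}$. With the remaining disorder fixed, $w$ is therefore confined to a set of diameter at most $4/g_+$. This has probability at most $C/g_+^2$.

Next, let $e$ be a basis vector on site $0$. We claim that on $\mathcal A$ some listed cell satisfies
$$|g|\ge g_0:=c/M,\qquad\|\Pi\psi\|\ge c\,|\langle e,\psi\rangle| . \tag{8}$$
Indeed,
$$\langle He,Re\rangle=1-\omega\langle e,Be\rangle\ge\tfrac12 ,$$
so some basis vector $e'$ within distance $r$ has $|\langle e',Re\rangle|\ge c/M$. In classes AIII and DIII, take the cell containing $e$ and $e'$.

In class CI, say $e=a_i$ and $e'=b_j$. If $i=j$, take the cell spanned by these two vectors. Otherwise, up to bounded factors, the two quantities in (8) are controlled by
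$$R_{ii}+2tR_{ij}+t^2R_{jj}\qquad\text{and}\qquad\psi_i+t\psi_j ,$$
where $R_{ij}=\langle b_i,Ra_j\rangle$ and $\psi_i=\langle a_i,\psi\rangle$. By interpolation, the quadratic is smaller than $c|R_{ij}|$ at no more than two of the four values of $t$. The linear function is smaller than $c|\psi_i|$ at no more than one. A remaining value of $t$ gives (8).

For (b), the site is the cell, so the second part of (8) is automatic. By Appendix A, $g$ converges in mean to a limit that is almost surely nonzero. We choose $g_0=g_0(\delta)$ so that $\mathbb P(|g|<g_0)\le\delta$ for small $\omega$, and add the condition $|g|\ge g_0$ to $\mathcal A$.

### B. Resonant enhancement

For the chosen cell let $\psi_w=(H+w\cdot\gamma-i\omega)^{-1}f$ and $w_0=-g/|g|^2$. The resolvent identity gives
$$\Pi\psi=\Big\{(g\cdot\gamma)\big[(w-w_0)\cdot\gamma\big]+i\,\Pi B\Pi\,(w\cdot\gamma)\Big\}\Pi\psi_w .$$
Put $u=|g||w-w_0|$ and $\eta=2\sqrt\varepsilon/g_0$. For $u\le1$ we have $|w|\le2/g_0$, and hence $\|\Pi\psi\|\le(u+\eta)\|\Pi\psi_w\|$.

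Because $k=2$, the integral over $w$ is logarithmically large. For $\eta<1$,
$$\int_{|w|\le2/g_0}\|\Pi\psi_w\|^2d^2w\ \ge\ \frac{2\pi\|\Pi\psi\|^2}{g_+^2}\int_0^1\frac{u\,du}{(u+\eta)^2}\ \ge\ \frac{\pi\ln(1/\eta)}{2g_+^2}\,\|\Pi\psi\|^2 .$$
Applying Eq. (3) to $F_j=\|\Pi_jGf\|^2$ and summing over $j$, we obtain
$$\mathbb E\big[\mathbf 1_{\mathcal A}|\langle e,\psi\rangle|^2\big]\le\frac{C_\delta}{\ln(1/\eta)}\sum_{|y|\le r}\mathbb E\|\chi_y\psi\|^2,\qquad C_\delta=C\,\frac{g_+^2}{g_0^2}\,e^{C(M+1/g_0)^2}.$$
The same bound holds at every site, with $\mathcal A$ translated.

By the Cauchy–Schwarz inequality,
$$|\mathbb E\langle e,\psi\rangle|^2\le2\,\mathbb E\big[\mathbf 1_{\mathcal A}|\langle e,\psi\rangle|^2\big]+2\,\mathbb P(\mathcal A^c)\,\mathbb E|\langle e,\psi\rangle|^2 .$$
Summing over all sites and basis vectors gives
$$Z(\omega)\le C\Big[\delta+\sqrt\varepsilon+\frac{C_\delta}{\ln(1/\eta)}\Big]. \tag{9}$$

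In case (a), $C_\delta\le\delta^{-C'}$ for some constant $C'$. Choose $\delta=[\ln(1/\varepsilon)]^{-\theta}$ with $\theta=1/(C'+1)$. Then $\eta\le\varepsilon^{1/4}$ for small $\varepsilon$, and (9) gives the claim.

In case (b), $I<\infty$ implies $\varepsilon(\omega)\to0$ by dominated convergence. We let $\omega\to0$ in (9), and then $\delta\to0$. ∎

## V. Subgap states at weak disorder

Suppose now that $H_0$ is gapped. For some $0<\mu\le1$,
$$A=\sum_ye^{\mu|y|}\,\|(H_0^{-1})_{y0}\|_{\rm tr}<\infty ,$$
where $\|\cdot\|_{\rm tr}$ is the trace norm.

**Theorem 3.** *Let $k\ge2$, with site or bond disorder. There is a $c>0$ such that, for $\lambda A\le c$,*
$$N(E)\le(2AE)^{k-\zeta},\qquad\zeta=e^{-c/(\lambda A)^2}.$$

*Proof.* We use Aizenman's weak disorder method [14], which was applied to Bogoliubov–de Gennes operators in Ref. [15] with moments of order $s<1$. The new point is that symmetry allows $s$ to approach $k$ at zero energy.

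Work on a torus of side $L$, where $G=H^{-1}$ exists almost surely. Write $\|Y\|_s=(\mathbb E\|Y\|_{\rm tr}^s)^{1/s}$. Appendix B shows that, for $k-1\le s<k$ and $M\ge1$, the norms $\|G_{yz}\|_s$ are finite and
$$\big\|\,\|V_x\|\,G_{yz}\big\|_s\le C\Big[M+\frac{e^{-c_1M^2}}{k-s}\Big]\,\|G_{yz}\|_s , \tag{10}$$
with constants independent of $L$.

Take $M=c_2/(\lambda A)$ and $k-s=e^{-c_1M^2}$, so that the bracket is at most $2M$. Let $S=\sum_ye^{\mu|y|}\|G_{y0}\|_s$. The resolvent identity $G=H_0^{-1}-\lambda H_0^{-1}\sum_xV_xG$ and Minkowski's inequality give
$$S\le A+C\lambda MA\,S .$$
For small $c_2$ this implies $S\le2A$. In particular, the zero-energy Green function decays exponentially.

Now split $G$ into its block diagonals $\{G_{x+y,x}\}_x$. The expression $(L^{-d}\,\mathbb E\,\mathrm{Tr}|\cdot|^s)^{1/s}$ is a norm, and on the $y$th diagonal it is at most $\|G_{y0}\|_s$. Hence
$$N_L(E)\le E^sL^{-d}\,\mathbb E\,\mathrm{Tr}|G|^s\le(2AE)^s .$$
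As $L\to\infty$, the moments of $N_L$ converge to those of $N$. They determine $N$, by the growth bound in Sec. II, so the inequality passes to the limit. The stated form of $\zeta$ follows after decreasing $c$. ∎

Theorem 3 implies $I<\infty$, which removes the first alternative in Theorem 1(b). For model (2), with $m\ge-1$, $m\ne0$ and small $\lambda$, we therefore have unconditionally
$$cE^2\le N(E)\le CE^{2-\zeta}\qquad(E\to0). \tag{11}$$
This holds in both the trivial and the topological phase.

The Lifshitz estimate of Ref. [2] counts surface states of large domains, whose size must grow as $1/E$. Equation (11) reflects a cheaper mechanism: one site, with two tuned parameters, binds a zero mode at a cost that does not grow as $E\to0$.

## VI. Consequences for critical scaling

**Dirac scaling.** The law $N(E)\propto E^d$ is impossible when $d>\kappa$. For bond disorder this excludes it:

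* in $d=3$, in all classes except C and CII, and thus in four of the five topological classes;
* in $d=4$, in all classes except CII;
* in $d\ge5$, in all ten classes.

For weak bond disorder in these cases, Dirac scaling can persist only above an energy of order $e^{-C/\lambda^2}$. In the Wigner–Dyson classes with potential disorder, a stronger lower bound is already known [3,4,6].

For model (2) with $m\ge-1$, the Dirac law would give $I<\infty$. Theorem 1(b) would then give $N(E)\ge cE^2$, a contradiction. Thus the law fails for every $\lambda>0$.

**Dynamic scaling exponent.** If the full density of states at a fixed point scales as $N(E)\asymp E^{d/z}$, then under either set of hypotheses of Theorem 1,
$$z\ge d/\kappa .$$
(If $I=\infty$, then $z\ge d$.) In three-dimensional classes AIII, DIII and CI this reads $z\ge3/2$. The one-loop multicritical value $z=3/2+2\Delta_4^*$ of Ref. [2], where $\Delta_4^*\ge0$ is the mass disorder coupling, respects the bound. The Dirac value $z=1$ does not.

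**Thermodynamics.** The entropy of a fermion level is a positive decreasing function of $|E|/T$. The entropy per site is therefore at least $cN(T)$. In classes AIII, DIII and CI with bond disorder it is at least $cT^2$, compared with $T^3$ for Dirac fermions.

**Quasiparticles.** By Theorem 2, a semimetal in these three classes cannot have the pole (7) with $Z_0>0$. This conclusion concerns the propagator at the node itself, so it cannot be removed by subtracting a smooth background from $N(E)$.

## VII. Conclusion

We have extended Wegner's lower bound, in integrated form, to the chiral and superconducting classes. Its exponent is nearly exact in the weakly disordered gapped phases with $k\ge2$. The bound excludes Dirac scaling of the density of states in four of the five three-dimensional topological classes. In AIII, DIII and CI, the Dirac pole is excluded as well. The superuniversality of Ref. [2], understood as a flow to free Dirac fermions, can therefore describe only a crossover regime in these classes.

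Several questions are not settled here. We have not shown that a metal intervenes in classes AIII, DIII and CI. A direct transition with localization length exponent $\nu=1$ and a logarithmically vanishing residue is compatible with our results. In class CII, $k=4$ exceeds $d=3$, and our bounds do not contradict Dirac scaling. Finally, the lower bounds use unbounded disorder that is nondegenerate on $\mathfrak v$. They do not cover bounded distributions, or model (2) with $V_{45}\equiv0$.

## Appendix A: The local Green function for site disorder

Assume $I<\infty$. By the spectral theorem and the Cauchy–Schwarz inequality, the blocks $G_{xy}=\chi_xH^{-1}\chi_y$ are well defined and integrable. They are the limits, almost surely and in mean, of the regularized inverses used in Secs. III and IV. In the limit, $HG=1$ holds as an identity between kernels. We show that $G_{00}\ne0$ almost surely.

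**Zero-one law.** Resample the disorder independently on a finite set $\Lambda\ni0$, obtaining $H'=H+W$. The resolvent identity $G'=G-GWG'$ survives the limit. On $\Lambda$ it gives
$$(1+G_\Lambda W)(1-G'_\Lambda W)=1,\qquad G'_\Lambda=(1+G_\Lambda W)^{-1}G_\Lambda .$$
Thus $G'_{00}$ is a rational function of the resampled variables. It vanishes either identically or on a null set.

The event $\{G_{00}=0\}$ is therefore determined, up to a null set, by the disorder outside any finite $\Lambda$. By Kolmogorov's law its probability is $0$ or $1$.

**Exclusion of probability one.** Suppose that $G_{xx}=0$ almost surely. Resampling $V_x$ gives
$$G'_{xy}=G_{xy}-G_{xx}WG'_{xy}=G_{xy}.$$
So $G_{xy}$ is independent of $V_x$, and $\mathbb E[V_xG_{xy}]=0$. Averaging $HG=1$ then gives $H_0\bar G=1$.

For a bounded function $f\ge0$, the Fourier symbol of $\mathbb Ef(H)$ is a nonnegative matrix whose integrated trace is $\mathbb E\,\mathrm{Tr}\,\chi_0f(H)$. Apply this to the truncated positive and negative parts of $H^{-1}$. Since $I<\infty$, monotone convergence shows that $\bar G$ has an integrable symbol.

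It follows that $\bar G(p)=H_0(p)^{-1}$ almost everywhere. Hence $0=\mathbb EG_{00}=G_{\rm loc}$, contrary to the hypothesis.

**The class DIII model.** For model (2), $\|H_0(p)^{-1}\|\le(\sum_j\sin^2p_j)^{-1/2}$ is integrable. The terms odd in $p$ integrate to zero, so $G_{\rm loc}$ is a multiple of $\Gamma_4$. Put
$$a=m+3-\cos p_1-\cos p_2,\qquad\sigma^2=\sin^2p_1+\sin^2p_2,\qquad b=1+a^2+\sigma^2 .$$
The integral over $p_3$ is
$$\int\frac{dp_3}{2\pi}\,\frac{a-\cos p_3}{b-2a\cos p_3}=\frac{\sqrt{b^2-4a^2}-(b-2a^2)}{2a\sqrt{b^2-4a^2}} .$$
It is positive for $a,\sigma>0$, because $b^2-4a^2-(b-2a^2)^2=4a^2\sigma^2$. For $m\ge-1$ these conditions hold almost everywhere, so $G_{\rm loc}\ne0$.

## Appendix B: Derivation of the decoupling inequality

On the torus, vary the amplitude of one cell with everything else fixed. Start from a point where $H$ is invertible, and write $\Pi G\Pi=g\cdot\gamma=\hat g$ and $W=w\cdot\gamma$. For $g\ne0$,
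$$(H+W)^{-1}=G-G\big[\hat g^{-1}-\hat g^{-1}(W+\hat g^{-1})^{-1}\hat g^{-1}\big]G,$$
where the inverses inside the bracket are taken on the cell.

The Clifford relations give $(W+\hat g^{-1})^{-1}=\iota(w)\cdot\gamma$, where $\iota$ is the inversion
$$\iota(w)=\frac{w-w_0}{|w-w_0|^2},\qquad w_0=-\frac{g}{|g|^2}.$$
Every block $F(w)$ of the Green function is thus an affine function of $\iota(w)$. This form is preserved by shifting or rescaling $w$. If $g=0$, then $F$ is affine in $w$ itself.

**A pointwise bound.** Uniformly in $w_0$,
$$\|F(w)\|\le C(1+|w|)^2\big(1+|w-w_0|^{-1}\big)\int_{|w'|\le1}\|F(w')\|\,d^kw' . \tag{B1}$$
To prove this, choose $w_1$ with $|w_1|=1/2$ and $\varrho=|w_1-w_0|\ge1/2$. The inversion maps the ball $|w-w_1|\le1/4$ onto a ball of radius at least $1/(4\varrho^2)$. Its Jacobian there varies by at most a factor $3^{2k}$.

An affine function is bounded by a constant times its mean norm on a ball, multiplied by one plus the distance from that ball in units of the radius. Equation (B1) now follows from
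$$|\iota(w)-\iota(w_1)|=\frac{|w-w_1|}{\varrho\,|w-w_0|},\qquad\varrho\le|w-w_1|+|w-w_0| .$$
When $F$ is affine in $w$, the bound is immediate, with the singular term omitted.

**Decoupling.** Equip $\mathfrak v$ with the inner product in which $V_x$ is a standard Gaussian. Let $w\cdot\gamma$ be the orthogonal projection of $V_x$ onto one cell. Then $w$ is a nondegenerate Gaussian, independent of the remaining disorder.

The singularity $|w-w_0|^{-s}$ is locally integrable in $\mathbb R^k$, with integral at most $C/(k-s)$ over a unit ball. Also, the integral in (B1) is at most $C(\mathbb E_w\|F\|^s)^{1/s}$. Splitting into $|w|\le M$ and $|w|>M$, and using (B1) in the second region, we get
$$\big(\mathbb E_w|w|^s\|F\|^s\big)^{1/s}\le\Big[M+\frac{Ce^{-c_1M^2}}{k-s}\Big]\big(\mathbb E_w\|F\|^s\big)^{1/s}.$$
Since the cells span $\mathfrak v$, we have $\|V_x\|\le C\sum_j|w_j|$. Averaging over the remaining disorder and summing over the cells gives Eq. (10).

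**Finiteness.** The density of $V_x$ is at most a constant times that of $\sum_jw_j\cdot\gamma^{(j)}$, where the $w_j$ are independent Gaussians of sufficiently large variance. For these variables, (B1) gives
$$\big(\mathbb E_w\|F\|^s\big)^{1/s}\le C_s\int_{|w|\le1}\|F\|\,d^kw .$$
Apply this successively to every cell of the torus, using Minkowski's inequality. It bounds $\|G_{yz}\|_s$ by an $L$-dependent constant times the integral of $\|G_{yz}\|$ over the region where all $|w_j|\le1$. For $\lambda A\le c$ the gap stays open throughout that region, so the integral is finite.
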